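\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\def\id{\operatorname{id}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\e}{\epsilon}

\begin{document}

\title[Limits of difference varieties and the Painlev\'e property]{Limits of difference varieties\\ and the Painlev\'e property}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In the formalism of Moosa and Scanlon~\cite{MS}, a family of difference varieties may specialise to a differential variety.
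It is shown that, when there are several operators, this severely restricts the singularities of the solutions.
The main theorem is that multidimensional consistency implies the Painlev\'e property: in the continuum limit of a consistent rational Goursat system of differential type $r$, a solution that is regular on the $(r+1)$-dimensional coordinate faces of a polydisc is meromorphic on the whole polydisc.
No linear problem, conservation law or invertibility is assumed.
For finite-dimensional varieties there are also results with a single mesh size, from which it follows that some differential varieties are not flat limits of difference varieties at all.
As an application, a short proof is given that the first Painlev\'e transcendents are meromorphic.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An ordinary algebraic differential equation is always a limit of difference equations of the same order: one replaces derivatives by difference quotients.
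For overdetermined systems of partial differential equations this recipe fails, because the difference equations it produces are rarely compatible.
One of the aims of Moosa and Scanlon in~\cite{MS} is to give a language for such confluence.
Their higher $D$-rings make it meaningful to ask which differential varieties, finite- or infinite-dimensional, are special fibres of flat families of difference varieties.
In this paper we find a strong necessary condition, and it turns out to be a classical one: the only movable singularities of the solutions must be poles.

The phenomenon is already visible for two commuting rational vector fields $v_1,v_2$ on $\CC^d$.
Suppose a solution $u(t_1,t_2)$ is regular on the two axes of a bidisc.
In general it may still branch inside the bidisc, as $\log(1+t_1+t_2)$ does.
But suppose that there are commuting rational maps $f_i=\id+c_i\big(v_i+O(c)\big)$, depending rationally on mesh sizes $c=(c_1,c_2)$.
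Then $u$ must be meromorphic on the whole bidisc.
To see why, put $c_1=0$ and $c_2=\e$.
We obtain a vector field $v_1(\e)$ with a rational symmetry $f_2$, and a rational symmetry takes meromorphic solutions to meromorphic solutions.
Iterating it about $t_2/\e$ times approximates the flow of $v_2$ for time $t_2$.
The degrees of these iterates are unbounded, so we cannot simply pass to the limit.
However, the flow of $v_1(\e)$ depends holomorphically on $\e$, and by a theorem of E.\,E.~Levi the logarithm of a radius of meromorphy is superharmonic in such a parameter.
It cannot be large along a ray and small at the endpoint $\e=0$.

Our main theorem extends this to infinite-dimensional varieties.
We consider systems in which each unknown $u_k$ is prescribed freely along a set $S_k$ of at most $r$ directions, and evolves in each other direction $i$ by a rational difference equation with mesh size $c_i$.
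Such a system is {\em consistent} if the evolutions commute.
At $c=0$ it defines a differential variety of differential type $r$.
These systems, which include Yang--Baxter maps close to the identity and discrete conjugate nets, are introduced in Section~\ref{sec-systems}.
In Section~\ref{sec-main} we prove that {\em a solution of the limit of a consistent system which is regular on the $(r+1)$-dimensional coordinate faces of a polydisc is meromorphic on the polydisc} (Theorem~\ref{main}).
Consequently, a hypersurface along which a solution has anything worse than a pole is defined by an equation in at most $r+1$ of the independent variables.
The number $r+1$ is optimal.
The same method shows that if the flow of a vector field is a limit of B\"acklund transformations of nearby vector fields, then its solutions are meromorphic on all of $\CC$ (Theorem~\ref{backlund}).
In the appendix we apply this to the equation $y''=6y^2+t$.

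In Section~\ref{sec-finite} we restrict to finite-dimensional varieties and weaken the other hypotheses.
There is only one mesh size, and the difference equations may be implicit.
We show that the monodromy along any loop in a real plane is then algebraic (Theorem~\ref{monodromy}).
It follows that {\em the differential variety of the functions $C(t_2-t_1^2)^a$ is not a flat limit of difference varieties}, for any choice of basis of the derivations (Corollary~\ref{counter}).
When the shifts are birational we again obtain meromorphic continuation, now to the hull determined by the real linear forms (Theorem~\ref{hull}).

Multidimensional consistency was put forward as a definition of integrability for lattice equations by Nijhoff and Walker~\cite{NW} and by Bobenko and Suris, see~\cite{ABS}.
The Painlev\'e property plays that role for differential equations, following~\cite{ARS} and~\cite{WTC}.
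As far as we know, no general implication between the two has been proved before.
The closest earlier work is of two kinds.
Bobenko, Matthes and Suris~\cite{BMS} study the class of systems used here, with smooth right-hand sides, and prove local convergence to the continuum limit in the real domain.
On the other hand, meromorphic continuation is known for isomonodromy equations~\cite{miwa} and for soliton equations~\cite{domrin} by means of an associated linear problem, and for particular equations by direct estimates~\cite{HL}.
Confluence of linear equations is treated in~\cite{andre}, and algorithms for testing a given discretisation of an overdetermined system in~\cite{GR}.
The idea of continuing a function by means of a rational functional equation goes back to Weierstrass and Poincar\'e.
What is different here is that the limiting function need not satisfy any such equation.

Let us also say what is not done.
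Our conditions are necessary ones, and we do not claim that they characterise the limits of difference varieties.
In infinite dimension we treat only explicit systems with independent mesh sizes.
Finally, flatness is essential throughout: we say nothing about difference schemes of larger dimension than their limits.

\section{Consistent Goursat systems}
\label{sec-systems}

\noindent
We work over $\CC$.
We write $[m]:=\{1,\dots,m\}$, and $\Delta_\rho$ for the open disc of radius $\rho$ about $0$.
Polydiscs are open and, unless we say otherwise, centred at the origin.

By Section~5.3 of~\cite{MS}, an iterative higher $D$-ring over $\CC[c_1,\dots,c_m]$ is determined by commuting linear operators $D_1,\dots,D_m$ satisfying
$$D_i(xy)=xD_iy+yD_ix+c_i(D_ix)(D_iy).$$
Each $\sigma_i:=\id+c_iD_i$ is an endomorphism, and $D_i$ becomes a derivation when $c_i=0$.
We consider the following equations in these operators; compare Section~2 of~\cite{BMS}.

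\begin{definition}[Goursat system]
\label{system}
A {\em Goursat system $\Sigma$ in $m$ directions} consists of finitely many unknowns $u=(u_k)$, each with a {\em label} $S_k$ which is a finite set of positive integers, a finite tuple of parameters $\lambda$, and equations
$$D_iu_k=g_{k,i}(u,\lambda,c)\qquad\text{for } i\in[m]\setminus S_k,$$
such that
\begin{itemize}
\item[(i)] $g_{k,i}$ is a rational function whose denominator does not vanish identically on $c=0$, and
\item[(ii)] $g_{k,i}$ involves only those unknowns $u_l$ with $S_l\subseteq S_k\cup\{i\}$.
\end{itemize}
If $h$ is a function as in~(i) involving only unknowns $u_l$ with $j\notin S_l$, let $\sigma_jh$ be the result of substituting $u_l+c_jg_{l,j}$ for each $u_l$, and let $D_jh:=(\sigma_jh-h)/c_j$.
We say that $\Sigma$ is {\em consistent} if
$$D_jg_{k,i}=D_ig_{k,j}\qquad\text{for all $k$ and all distinct } i,j\in[m]\setminus S_k.$$
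The {\em type} of $\Sigma$ is $r:=\max_k|S_k\cap[m]|$.
The {\em limit} of $\Sigma$ is the system
\begin{equation}
\label{limit}
\frac{\partial u_k}{\partial t_i}=g_{k,i}(u,\lambda,0)\qquad\text{for } i\in[m]\setminus S_k.
\end{equation}
\end{definition}

In examples the labels are subsets of $[m]$; we allow others for the sake of an induction.
Note that $D_jh$ again satisfies~(i), and that at $c_j=0$ it equals $\sum_lg_{l,j}\,\partial h/\partial u_l$.
So the limit of a consistent system satisfies the usual integrability conditions.
Whether or not $c$ vanishes, the quantities $D^\alpha u_k$ with $\alpha$ supported in $S_k$ are free and determine all the others.
A consistent system is thus a family of difference varieties specialising, with no change in dimension polynomial, to a differential variety of differential type $r$.

\begin{example}
\label{examples}
\begin{itemize}
\item[(a)]
A consistent system with empty labels is a tuple of commuting rational maps $u\mapsto u+c_ig_i(u,c)$.
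The independent variables can be adjoined to any system as unknowns with empty label, satisfying $D_it_j=\delta_{ij}$.
\item[(b)]
If the labels are singletons then the unknowns live on the edges of the lattice, and consistency is the Yang--Baxter equation in its form of consistency around a cube.
\item[(c)]
Discrete conjugate nets are described by unknowns $\gamma_{kj}$ with labels $\{j,k\}$, and equations
$$D_i\gamma_{kj}=(\sigma_j\gamma_{ik})\gamma_{kj}+(\sigma_j\gamma_{ki})\gamma_{ij}-(\sigma_i\gamma_{kj})\gamma_{ij}$$
for distinct $i,j,k$.
These are linear in the difference quotients.
Solving for the latter gives a Goursat system of type $2$, which is consistent for every $m$ by a theorem of Doliwa and Santini (see Section~3 of~\cite{BMS}).
\end{itemize}
\end{example}

\subsection{The Goursat problem}
Fix a consistent system $\Sigma$ and a polydisc $P\subseteq\CC^m$.
For a set $J$ of positive integers, let $P_J:=\{t\in P:t_j=0\text{ for }j\notin J\}$.
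We call these the {\em faces} of $P$.
A {\em datum} on $P$ consists of a value of $\lambda$ together with holomorphic functions $\phi_k$ on $P_{S_k}$.
By a {\em solution} with this datum we always mean a solution of the limit~(\ref{limit}) such that $u_k$ restricts to $\phi_k$.
A holomorphic solution is {\em regular} on a set if every $g_{k,i}$ is defined at $(u(t),\lambda,0)$ for all $t$ in that set.
The datum is {\em nonsingular} if every $g_{k,i}$ is defined at $(\phi(0),\lambda,0)$.

\begin{fact}[Darboux~\cite{darboux}, Livre~III, Chapitre~I; Riquier~\cite{riquier}]
\label{local}
For each nonsingular datum there is a unique germ of a holomorphic solution at the origin.
It depends holomorphically on any parameters on which the datum depends holomorphically.
\qed
\end{fact}

Let $\mathcal B(P)$ be the Banach space of data which extend continuously to the closures of their faces, with the supremum norm.

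\begin{lemma}
\label{stable}
The data whose solution extends to a continuous function on $\overline P$, holomorphic on $P$ and regular on $\overline P$, form an open subset of $\mathcal B(P)$.
On this set the solution depends holomorphically on the datum, in the supremum norm.
\end{lemma}

\begin{proof}
A solution satisfies
\begin{equation}
\label{integral}
u_k(t)=\phi_k(t)+\sum_{i\in[m]\setminus S_k}\int_0^{t_i}g_{k,i}\big(u(t^{k,i,\tau}),\lambda,0\big)\,d\tau.
\end{equation}
Here $\phi_k$ is viewed as independent of the $t_j$ with $j\notin S_k$.
The $j$th coordinate of $t^{k,i,\tau}$ is $t_j$ if $j\in S_k$ or $j<i$, is $\tau$ if $j=i$, and is $0$ otherwise.
At a regular solution, the derivative of the right-hand side with respect to $u$ has norm $O(1/\mu)$ for the equivalent norm $\sup e^{-\mu\sum|t_j|}|u(t)|$.
Taking $\mu$ large, the implicit function theorem gives a regular solution of~(\ref{integral}) for all nearby data, depending holomorphically on them.
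As~(\ref{integral}) determines the Taylor coefficients of $u$ recursively, this function agrees near the origin with the solution given by Fact~\ref{local}.
Hence it satisfies~(\ref{limit}) throughout $P$.
\end{proof}

By~\ref{system}(ii), the unknowns with $S_k\subseteq J$ and their equations in the directions $i\in J$ form a consistent system in those directions.
We denote it by $\Sigma_J$.
By uniqueness, the solution of $\Sigma$ restricts on $P_J$ to the solution of $\Sigma_J$.

\begin{definition}[Admissible data]
A {\em cell} of $\Sigma$ is a set of the form $S_k\cup\{i\}$ with $i\in[m]\setminus S_k$.
A datum on $P$ is {\em admissible} if, for every cell $J$, the system $\Sigma_J$ has a regular solution $u^J$ on all of $P_J$ with this datum.
\end{definition}

Every equation belongs to $\Sigma_J$ for some cell $J$, so admissible data are nonsingular.
Note that admissibility concerns only faces of dimension at most $r+1$.

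\subsection{Iterated transforms}
\label{subsect-transform}
Suppose $m>1$.
We now regard the shift in the last direction as a B\"acklund transformation, and describe a chain of $N$ such transformations by a system in one direction fewer.
Write $u=(x,y)$, where $x$ lists the unknowns with $m\notin S_k$ and $y$ those with $m\in S_k$.
Write $c=(c',\e)$.
We suppress $\lambda$ and $c$ from the arguments of the $g_{k,i}$.

The system $\Sigma^{(N)}$, in $m-1$ directions, has parameters $(\e,\lambda)$ and unknowns $x,y^0,\dots,y^N$, where each $y^n$ is a copy of $y$.
All unknowns keep their original labels.
Define rational functions $x^0,\dots,x^N$ of these by
\begin{equation}
\label{xn}
x^0:=x,\qquad x^{n+1}_k:=x^n_k+\e\, g_{k,m}(x^n,y^n).
\end{equation}
The equations of $\Sigma^{(N)}$ are, for $i\in[m-1]\setminus S_k$,
$$D_ix_k=g_{k,i}(x),\qquad D_iy^n_k=g_{k,i}(x^n,y^n).$$
In particular $\Sigma^{(0)}$ is $\Sigma$ with the equations in direction $m$ removed.

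\begin{lemma}
\label{transform}
$\Sigma^{(N)}$ is a consistent Goursat system, and in it
\begin{equation}
\label{levels}
D_ix^n_k=g_{k,i}(x^n)\qquad\text{for } n\leq N\text{ and }i\in[m-1]\setminus S_k.
\end{equation}
Every cell $J$ of $\Sigma^{(N)}$ is a cell of $\Sigma$, and if $m\notin J$ then $\Sigma^{(N)}_J=\Sigma^{(0)}_J$.
\end{lemma}

\begin{proof}
Condition~\ref{system}(i) holds because $x^n=x$ at $c=0$.
By induction $x^n_l$ involves only unknowns whose labels are contained in $S_l\cup\{m\}$, and this gives~\ref{system}(ii).

Suppose~(\ref{levels}) holds for $n$.
Then $(x^n,y^n)$ satisfies the equations of $\Sigma^{(0)}$.
As $\sigma_i$ acts by substitution, $D_i\big(h(x^n,y^n)\big)=(D_ih)(x^n,y^n)$ whenever $i<m$ and $D_ih$ is defined.
Hence, by the consistency of $\Sigma$,
$$D_ix^{n+1}_k=\big(g_{k,i}+\e D_ig_{k,m}\big)(x^n,y^n)=\big(g_{k,i}+\e D_mg_{k,i}\big)(x^n,y^n)=g_{k,i}(x^{n+1}).$$
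This proves~(\ref{levels}).
The same rule shows that $D_j\big(g_{k,i}(x^n,y^n)\big)=(D_jg_{k,i})(x^n,y^n)$ is symmetric in $i$ and $j$, which is consistency.
The statement about cells is clear from the labels.
\end{proof}

\section{Meromorphic continuation}
\label{sec-main}

\noindent
We begin with two analytic lemmas.
Both concern the following sets, defined for $0<\delta<R$:
$$W_N:=\{(\e,s)\in\Delta_\delta\times\Delta_R:|s-N\e|<\delta\},\qquad W:=\bigcup_{N\in\NN}W_N.$$
So $W_0=\Delta_\delta\times\Delta_\delta$, and $(\e,s)\in W$ means that $s$ can be reached from $\Delta_\delta$ by steps of size $\e$.
The first lemma says that a function meromorphic on $W$ is also meromorphic at $\e=0$ for all $s\in\Delta_R$.
It rests on the following form of Levi's theorem.

\begin{fact}[see Chapter~1 of~\cite{siubook}]
\label{levi}
Suppose $\Omega\subseteq\CC^d$ is a domain and $G$ is meromorphic on $\Omega\times\Delta_\delta$.
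For $w\in\Omega$ let $\varrho(w)$ be the supremum of those $\rho$ such that $G$ extends meromorphically to $\Omega'\times\Delta_\rho$ for some neighbourhood $\Omega'$ of $w$.
Then $-\log\varrho$ is plurisubharmonic or identically $-\infty$.
\qed
\end{fact}

This is the case of Hartogs domains of the theorem that meromorphic functions extend to the envelope of holomorphy~\cite{KS}.

\begin{lemma}
\label{extend}
Suppose $Y\subseteq\CC^d$ is a domain and $G$ is meromorphic on $W\times Y$.
Let $R'<R$ and let $Y'$ be a relatively compact subdomain of $Y$.
Then, for some $\delta'>0$, the restriction of $G$ to $\Delta_{\delta'}\times\Delta_\delta\times Y'$ extends meromorphically to $\Delta_{\delta'}\times\Delta_{R'}\times Y'$.
\end{lemma}

\begin{proof}
Fix $\theta$, and let $V_\theta$ be the convex set of points of $\Delta_R$ at distance less than $\delta/2$ from the ray $e^{i\theta}\RR_{\geq0}$.
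If $\e=\tau e^{i\theta}$ with $0<\tau<\delta$, then $\{\e\}\times V_\theta\subseteq W$.
Let $\kappa:\Delta_1\to V_\theta$ be a Riemann map fixing $0$.
Apply Fact~\ref{levi} to $G(\e,\kappa(\zeta),y)$, with $w=(\e,y)$.
As $W$ is open, $\varrho(\tau e^{i\theta},y)\geq1$ for $0<\tau<\delta$.
A segment is non-thin at its endpoint; that is, the value there of a subharmonic function is its upper limit along the segment (Theorem~3.8.3 of~\cite{ransford}).
Hence $\varrho(0,y)\geq1$ for all $y\in Y$.

It follows that for each relatively compact convex neighbourhood $V$ of $0$ in $V_\theta$, the function extends to $\Delta_{\delta'}\times V\times Y'$ for some $\delta'$.
Finitely many such $V$, for various $\theta$, cover $\overline{\Delta_{R'}}$.
The extensions agree because the intersections of these sets are connected and contain $0$.
\end{proof}

The second lemma is the convergence of Euler's method, run backwards from the endpoint.

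\begin{lemma}
\label{euler}
Let $Z\subseteq\CC^d$ be a ball, and let $a$ and $b$ be holomorphic maps from a neighbourhood of $\overline{\Delta_R}\times\overline Z$ to Banach spaces $E$ and $E'$.
Let $\cN\subseteq\CC\times E\times E'$ be an open set containing the values of $(0,a,b)$, and let $F:\cN\to E$ be holomorphic with $\partial a/\partial s=F(0,a,b)$.
Then there is a constant $C$ with the following property for all sufficiently small $\delta$.
For every $N$ there are holomorphic maps $a^0,\dots,a^N:W_N\times Z\to E$ such that, setting $s_n:=s-(N-n)\e$ and $b^n:=b(s_n,z)$, we have $(\e,a^n,b^n)\in\cN$ and
$$a^N=a(s,z),\qquad a^{n+1}=a^n+\e F(\e,a^n,b^n),\qquad\|a^n-a(s_n,z)\|\leq C|\e|.$$
\end{lemma}

\begin{proof}
The points $s_n$ lie on the segment from $s_0\in\Delta_\delta$ to $s$, and so in $\Delta_R$.
By compactness there are $\eta$ and $L$ such that $F$ is bounded by $L$ and $L$-Lipschitz on the ball of radius $2\eta$ about each point $(0,a(s,z),b(s,z))$.
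Increasing $L$, we also have
$$\|a(s_{n+1},z)-a(s_n,z)-\e F(\e,a(s_n,z),b^n)\|\leq L|\e|^2.$$
Write $e_n:=\|a^n-a(s_n,z)\|$, so that $e_N=0$.
Suppose $a^{n+1}$ has been found and $e_{n+1}\leq\eta/2$.
For small $\delta$, the map $\xi\mapsto a^{n+1}-\e F(\e,\xi,b^n)$ is a contraction of the closed ball of radius $\eta$ about $a(s_n,z)$.
Its fixed point $a^n$ is holomorphic in $(\e,s,z)$, and
$$e_n\leq(1-L|\e|)^{-1}(e_{n+1}+L|\e|^2).$$
Since $N|\e|<2R$, this gives $e_n\leq C|\e|$ with $C$ depending only on $L$ and $R$.
The recursion can therefore be continued provided $C\delta\leq\eta/2$.
\end{proof}

\subsection{Main results}
We state the theorem for families of data, as this is what the induction requires.

\begin{theorem}
\label{main}
Consistency implies the Painlev\'e property:
Suppose
\begin{itemize}
\item $\Sigma$ is a consistent Goursat system in $m$ directions,
\item $P\subseteq\CC^m$ is a polydisc and $Z\subseteq\CC^d$ is a domain,
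\item and we are given admissible data on $P$, depending holomorphically on $z\in Z$.
\end{itemize}
Then the solution, which is holomorphic near $\{0\}\times Z$, extends meromorphically to $P\times Z$.
\end{theorem}

\begin{proof}
We may work locally on $Z$, and exhaust $P$ by smaller polydiscs.
By Lemma~\ref{stable} the solutions $u^J$ on the cells depend holomorphically on $z$.
So we may assume that $Z$ is a ball, and that the data are holomorphic, and the $u^J$ holomorphic and regular, on neighbourhoods of the closures of their domains.

We proceed by induction on $m$.
If $m=1$ then each $u_k$ is either part of the datum or a component of $u^{S_k\cup\{1\}}$, and there is nothing to prove.
Suppose $m>1$.
Write $P=P'\times\Delta_R$ and $t=(t',s)$, and use the notation of Section~\ref{subsect-transform}.

We first describe how the datum moves with $s$.
For $m\notin S_k$, let $a_k(s,z)$ be the restriction of $u_k^{S_k\cup\{m\}}$ to the slice $t_m=s$.
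For $m\in S_k$, let $b_k(s,z)$ be the restriction of $\phi_k$ to that slice.
In both cases this is a function on $P'_{S_k}$.
We count $\lambda$ as a further component of $b$.
Then $(\e,a(s,z),b(s,z))$ is a datum for $\Sigma^{(0)}$, and it is a holomorphic function of $(\e,s,z)$ with values in $\mathcal B(P')$.

Let $J$ be a cell of $\Sigma$ containing $m$.
The restriction of $u^J$ to $t_m=s$ is a regular solution of $\Sigma^{(0)}_J$ with datum $(0,a(s,z),b(s,z))$.
By Lemma~\ref{stable} there is an open set $\cN\subseteq\mathcal B(P')$, containing all these data, on which each such $\Sigma^{(0)}_J$ has a regular solution $U^J$ on $\overline{P'_J}$ that depends holomorphically on the datum.
Shrinking $\cN$, we may assume that the functions $g_{k,m}$ occurring in $\Sigma_J$ are also defined along $U^J$, with $c=(0,\e)$.
Define $F$ on $\cN$ by
$$F_k:=g_{k,m}\big(U^{S_k\cup\{m\}}\big)\qquad\text{for }m\notin S_k.$$
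Thus $F_k$ takes its values in the functions on $P'_{S_k}$, and $\partial a/\partial s=F(0,a,b)$.
Let $a^n$ and $b^n$ be given by Lemma~\ref{euler}.

\begin{claim}
\label{admissible}
If $\delta$ is small enough, then for all $N$ and all $(\e,s,z)\in W_N\times Z$ the datum $(\e,a^0,b^0,\dots,b^N)$ is admissible for $\Sigma^{(N)}$ on $P'$.
Along its solution, the rational function $x^N_k$ is defined near the origin and restricts on $P'_{S_k}$ to $a_k(s,z)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{admissible}]
By Lemma~\ref{transform} we need only consider cells $J$ of $\Sigma$.
If $m\notin J$, then $\Sigma^{(N)}_J=\Sigma^{(0)}_J$ does not depend on $N$, and at $\e=0$ its limit is that of $\Sigma_J$.
Since $|s_0|<\delta$, the pair $(\e,a^0)$ is within $O(\delta)$ of $(0,a(0,z))$, uniformly in $N$.
So Lemma~\ref{stable} provides a regular solution.

Suppose $m\in J$, and write $U^J(\e,a^n,b^n)=(X^n,Y^n)$.
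We assert that
\begin{equation}
\label{step}
X^{n+1}_k=X^n_k+\e\,g_{k,m}(X^n,Y^n)\qquad\text{on }P'_J.
\end{equation}
On $P'_{S_k}$ the solution $U^J$ restricts to $U^{S_k\cup\{m\}}$.
So the right-hand side restricts there to $a^n_k+\e F_k(\e,a^n,b^n)=a^{n+1}_k$, as does the left-hand side.
In particular the two sides have the same value at the origin, where the equations of $\Sigma^{(0)}_{J\setminus\{m\}}$ are therefore defined for both.
The left-hand side solves that system by definition.
The right-hand side solves it near the origin by~(\ref{levels}), applied to $x^1$ at $c'=0$.
Now~(\ref{step}) follows from uniqueness and analytic continuation.

Comparing~(\ref{step}) with~(\ref{xn}), we see that $x^n$ takes the value $X^n$ at $(X^0,Y^0,\dots,Y^N)$.
Hence this tuple is a regular solution of $\Sigma^{(N)}_J$ on $P'_J$.
The last statement of the claim is the case $J=S_k\cup\{m\}$, since $a^N=a(s,z)$.
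\end{proof}

We apply the induction hypothesis to $\Sigma^{(N)}$, with parameter space $W_N\times Z$.
The solution with the datum of Claim~\ref{admissible} is meromorphic on $W_N\times Z\times P'$.
Let $G_N$ be the result of evaluating $(x^N,y^N)$ along it.
As $x^N$ is a rational function which is defined at $t'=0$, the tuple $G_N$ is also meromorphic on $W_N\times Z\times P'$.

These functions agree on overlaps.
Indeed, the datum $(\e,a(s,z),b(s,z))$ is nonsingular for $\Sigma^{(0)}$ when $\e=s=0$, and so it is nonsingular outside a proper analytic subset of $\Delta_\delta\times\Delta_R\times Z$.
Wherever it is nonsingular, (\ref{levels}) and Claim~\ref{admissible} show that the germ of $G_N$ at $t'=0$ is the solution of $\Sigma^{(0)}$ with this datum.
This description does not involve $N$.

We therefore have a tuple $G$ of meromorphic functions on $W\times Z\times P'$.
It is holomorphic near $\e=s=t'=0$, and there its restriction to $\e=0$ is the solution $u$ of $\Sigma$.
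Apply Lemma~\ref{extend} with $Y=Z\times P'$.
The extensions so obtained do not have $\e=0$ as a polar component, so we may restrict them to $\e=0$.
Letting $R'$ and $Y'$ increase, we obtain a meromorphic extension of $u$ to $P\times Z$.
\end{proof}

Here is the local form of the theorem.
If $B\subseteq\CC^m$ is an open ball and $p\in\partial B$, then by the {\em conormal} at $p$ we mean a vector $\xi\neq0$ such that $\operatorname{Re}\sum\xi_i(t_i-p_i)<0$ on $B$.

\begin{corollary}
\label{localmain}
Suppose $\Sigma$ is consistent of type $r$, and $u$ is a regular solution on an open ball $B$.
If the conormal at $p\in\partial B$ has at least $r+2$ nonzero coordinates, then $u$ extends meromorphically to a neighbourhood of $p$.

In particular, suppose $u$ is a regular multivalued solution on the complement of an irreducible hypersurface $H$ in a domain of $\CC^m$.
Then near a general point of $H$, either every branch of $u$ is meromorphic, or $H$ is defined by an equation in at most $r+1$ of the variables $t_1,\dots,t_m$.
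\end{corollary}

\begin{proof}
Let $\eta:=1/(2r+2)$ and let $\rho>0$ be small.
We define a polydisc $P$, not centred at the origin.
If $\xi_i\neq0$, its $i$th factor has centre $p_i-\rho/\xi_i$ and radius $(1+\eta)\rho/|\xi_i|$.
Otherwise that factor has centre $p_i$ and radius $\rho$.
Then $p\in P$.
On any face through the centre of dimension at most $r+1$, we have $|t-p|=O(\rho)$ and
$$\operatorname{Re}\sum\xi_i(t_i-p_i)\leq-(r+2)\rho+(r+1)(1+\eta)\rho=-\rho/2.$$
So these faces lie in $B$, and Theorem~\ref{main} applies after a translation.

For the second statement, at a smooth point of $H$ take a small ball which is tangent to $H$ and disjoint from it.
Its conormal is that of $H$.
If this has at most $r+1$ nonzero coordinates at a general point, then $H$ is locally invariant under translation in the remaining directions.
\end{proof}

\begin{remark}
\begin{itemize}
\item[(a)]
The bound $r+1$ is optimal.
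Take the unknowns $t_1,\dots,t_m$ of Example~\ref{examples}(a) and one more unknown $u$ with label $[r]$.
Let $D_{r+1}u=1/(t_1+\dots+t_{r+1})$, and $D_iu=0$ for $i>r+1$.
This system is consistent, and $u=\log(t_1+\dots+t_{r+1})$ solves its limit.
\item[(b)]
The integrability conditions for~(\ref{limit}) alone imply nothing of this kind.
The equations $\partial u/\partial t_i=1/(t_1+\dots+t_m)$ satisfy them and have type $0$.
\item[(c)]
The conclusion concerns individual solutions.
It therefore passes to every differential subvariety of the limit, for instance to similarity reductions, whether or not the subvariety itself has a discrete counterpart.
\end{itemize}
\end{remark}

\subsection{B\"acklund transformations of ordinary differential equations}
When the flow being discretised is essentially the same as the flow being continued, the argument gives a global statement.
By a meromorphic map to an affine variety we mean one whose coordinates are meromorphic functions.

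\begin{theorem}
\label{backlund}
Let $X$ be a smooth affine variety, and let $\e$ be the coordinate on $\mathbb A^1$.
Suppose
\begin{itemize}
\item $v_\e$ is a rational vector field on $X\times\mathbb A^1$ and $f_\e$ is a rational self-map of $X\times\mathbb A^1$, both preserving $\e$ and both regular along $X\times\{0\}$,
\item $f_\e$ is a symmetry of $v_\e$, and $f_\e=\id+\e w+O(\e^2)$,
\item and the vector field $v_0-w$ on $X$ is complete (for example, zero).
\end{itemize}
Then every integral curve of $v_0$ extends to a meromorphic map on $\CC$.
\end{theorem}

\begin{proof}
Let $G(\e,x,t)$ be the local flow of $v_\e$, and let $\psi^s$ be the local flow of $w$.
Note that $w$ commutes with $v_0$.
Fix $\theta$.
For $x\in X$, let $\rho(x)\in(0,\infty]$ be the supremum of those $\rho$ such that $G$ continues meromorphically to a neighbourhood of $\{(0,x)\}\times e^{i\theta}[0,\rho]$.

We first show that $\rho$ is constant along the flow of $w$.
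Suppose $G$ is meromorphic for $\e$ near $0$, $x'$ near $x$, and $t$ in a convex neighbourhood $T$ of $e^{i\theta}[0,\rho]$.
In a coordinate chart, apply Lemma~\ref{euler} with $Z$ a small ball about $x$, with $a(s,x')=\psi^s(x')$, with $F=(f_\e-\id)/\e$, and with no $b$.
The radius $R$ need only be small enough for the flow to remain in the chart.
On $W_N\times Z\times T$ we have the meromorphic map
$$G_N:=f_\e^N\big(G(\e,a^0,t)\big).$$
As $f_\e$ is a symmetry and $f_\e^N(a^0)=\psi^s(x')$, this equals $G(\e,\psi^s(x'),t)$ for small $t$.
So the $G_N$ glue, and Lemma~\ref{extend} gives $\rho(\psi^s(x))\geq\rho(x)$ for $|s|<R$.
Since $R$ can be chosen locally uniformly in $x$, equality holds.

On the other hand, by the group law, flowing along $v_0$ for a small time $\tau e^{i\theta}$ with $\tau>0$ decreases $\rho$ by exactly $\tau$.
The same is then true of the flow of $v_0-w$.
As that flow is complete, it is true for all $\tau>0$.
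But $\rho$ is positive everywhere, so $\rho=\infty$.
Thus each integral curve continues meromorphically along every ray from the origin, and hence to $\CC$.
\end{proof}

\section{Finite-dimensional varieties with one mesh size}
\label{sec-finite}

\noindent
So far we have let the mesh sizes tend to zero one at a time.
We now assume only that they tend to zero together, and we allow implicit equations.
Up to birational equivalence, a finite-dimensional differential variety over $\CC$ is an irreducible algebraic variety $X$ with commuting rational vector fields $v=(v_1,\dots,v_m)$.
We call a germ of a holomorphic map between varieties {\em algebraic} if the Zariski closure of its graph has the dimension of its source.

\begin{definition}[Difference deformation]
\label{deformation}
A {\em difference deformation} of $(X,v)$ consists, after replacing $X$ by a dense open subset, of
\begin{itemize}
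\item[(i)] a smooth irreducible affine variety $\cX$ with a smooth morphism $\e:\cX\to\mathbb A^1$ such that $\e^{-1}(0)=X$, and
\item[(ii)] commuting algebraic germs $f_1,\dots,f_m$ of biholomorphisms of $\cX$ along $X$, preserving $\e$,
\end{itemize}
such that for some $q\geq1$ and all regular functions $g$ on $\cX$, the function $(g\circ f_i-g)/\e^q$ is holomorphic and restricts on $X$ to $v_i(g|_X)$.
The deformation is {\em birational} if each $f_i$ is the germ of a birational self-map of $\cX$.
\end{definition}

\begin{remark}
\label{flat}
{\em Every flat family in the sense of~\cite{MS} gives a difference deformation.}
More precisely, let $\underline Z=(Z_n)$ be a Hasse-Schmidt subscheme of affine space over $\CC[\e]$, for the system of higher $D$-rings with $c_1=\dots=c_m=\e^q$.
Suppose each $Z_n$ is flat, and the special fibres form an irreducible dominant differential variety of finite dimension.
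For large $n$ the projection $Z_{n+1}\to Z_n$ is birational on special fibres.
By flatness it is \'etale at the generic point of the special fibre.
The shifts $\sigma_i$ give morphisms $Z_{n+1}\to Z_n$ which agree with the projection modulo $\e^q$.
Take for $\cX$ a suitable open subset of $Z_n$, and for $f_i$ the local inverse of the projection followed by the $i$th shift.
These commute because the shifts do.

Note also that there is no obstruction to deforming if one drops algebraicity, as one can then take $f_i=\exp(\e v_i)$.
\end{remark}

Fix a difference deformation, and let $h:=\e^q$.
There is a regular vector field on $\cX$ lifting $d/d\e$, and we use its flow to identify a neighbourhood of $X$ in $\cX$ with a neighbourhood of $X\times\{0\}$ in $X\times\CC$.
In local coordinates on $X$ we then have $f_i=\id+h\big(v_i+O(\e)\big)$.
Let $\varphi^t$, for $t\in\CC^m$, be the joint flow of $v$, and let $\|\cdot\|$ be the $\ell^1$-norm.

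\begin{lemma}
\label{words}
For every compact $K\subseteq X$ there is $\rho>0$ such that the following holds for small $\e\neq0$.
Every word in the $f_i^{\pm1}$ of length at most $\rho/|h|$ is defined on $K$.
Its value depends only on its vector $n\in\ZZ^m$ of exponent sums and, denoting this value by $f^n$, we have $f^n=\varphi^{hn}+O(\e)$ uniformly.
\end{lemma}

\begin{proof}
Each letter moves a point by $O(h)$.
So for small $\rho$ the orbit remains in a coordinate chart on which the $f_i^{\pm1}$ are defined and commute.
Two words with the same exponent sums reduce to a common word by transpositions and cancellations, neither of which increases length.
The estimate is the usual one: there are $O(1/|h|)$ steps, each with error $O(h\e)$ and Lipschitz constant $1+O(|h|)$.
\end{proof}

\subsection{Monodromy}
Suppose the solution through $x\in X$ continues, with values in $X$, along a loop $\gamma$ based at $0\in\CC^m$.
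Then so do the solutions through nearby points, and their endpoints define a holomorphic germ $\varphi^\gamma$ at $x$.

\begin{theorem}
\label{monodromy}
Suppose $(X,v)$ has a difference deformation.
If $\gamma$ lies in $e^{i\theta}\RR^m$ for some $\theta$, then $\varphi^\gamma$ is algebraic.
\end{theorem}

\begin{proof}
Let $K$ be a compact neighbourhood of the path traced by the solution, and let $\rho$ be given by Lemma~\ref{words}.
Choose points $0=b_0,b_1,\dots,b_L=0$ along $\gamma$ such that $\|b_{j+1}-b_j\|<\rho/4$ and $\varphi^\gamma=\varphi^{b_L-b_{L-1}}\circ\dots\circ\varphi^{b_1-b_0}$.
Choose $\eta<\rho/8$ and a ball $U$ about $x$ so that, when $b_1,\dots,b_{L-1}$ are moved by at most $\eta$, the partial composites take $U$ into a fixed compact subset of the interior of $K$.

Let $O$ be the open set of small $\e\neq0$ for which there are $n_j\in\ZZ^m$ with $n_0=n_L=0$ and $\|hn_j-b_j\|<\eta$.
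On $U\times O$ define
$$M:=f^{n_L-n_{L-1}}\circ\dots\circ f^{n_1-n_0}.$$
Two consecutive factors form a word of length less than $\rho/|h|$.
So, changing one $n_j$ at a time, Lemma~\ref{words} shows that $M$ does not depend on the choice of the $n_j$.
Locally in $\e$ they can be kept fixed.
Hence $M$ is holomorphic and algebraic.

The set $O$ contains an open segment ending at $0$ along which $h\in e^{i\theta}\RR_{>0}$.
Let $O_0$ be the component containing it.
As $\e\to0$ along this segment we can arrange that $hn_j\to b_j$, so $M\to\varphi^\gamma$.
The Zariski closure in $\cX\times\cX$ of the graph of $M$ over $U\times O_0$ is irreducible of dimension $\dim X+1$, and $\e$ is not constant on it.
Its intersection with $\e=0$ therefore has dimension at most $\dim X$, and this intersection contains the graph of $\varphi^\gamma$.
\end{proof}

\begin{corollary}
\label{counter}
On $\mathbb A^4$, with coordinates $(t_1,t_2,a,y)$, consider the commuting vector fields
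$$v_1=\frac{\partial}{\partial t_1}-\frac{2t_1ay}{t_2-t_1^2}\,\frac{\partial}{\partial y},\qquad v_2=\frac{\partial}{\partial t_2}+\frac{ay}{t_2-t_1^2}\,\frac{\partial}{\partial y}.$$
No basis of $\CC v_1+\CC v_2$ has a difference deformation.
\end{corollary}

\begin{proof}
The solutions are $y=C(t_2-t_1^2)^a$, with $C$ and $a$ constant.
Suppose some basis has a deformation, defined over the open set $X\subseteq\mathbb A^4$.
Let $\Pi\subseteq\CC^2$ be the real span of the corresponding directions in the $(t_1,t_2)$-plane.
The complex lines that meet $\Pi$ nontrivially form a circle in $\mathbb P^1$.
So there is a point $p$ of the parabola $t_2=t_1^2$ whose tangent direction is not among them.
Along a small circle about $p$ in $p+\Pi$, the function $t_2-t_1^2$ winds once around $0$.
Let $\gamma$ be the corresponding loop in the time variables, which lies in $\RR^2$.

For initial points with $(t_1,t_2)$ near the base point of the circle, and with a suitable orientation,
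$$\varphi^\gamma(t_1,t_2,a,y)=(t_1,t_2,a,e^{2\pi ia}y).$$
No germ of this map is algebraic.
The initial points whose paths leave $X$ form a null set, since the complement of $X$ has real codimension at least two.
Any other initial point contradicts Theorem~\ref{monodromy}.
\end{proof}

\subsection{Birational deformations}
For a convex domain $B\subseteq\CC^m$, we define its {\em real hull} to be the convex domain
$$\widehat B:=\bigcap_\theta\big(B+e^{i\theta}\RR^m\big).$$
By the separation theorem, $p\in\widehat B$ if and only if $\ell(p)\in\ell(B)$ for every linear form $\ell$ with real coefficients.

\begin{theorem}
\label{hull}
Suppose $(X,v)$ has a birational difference deformation, and $B$ is a convex domain.
Then every holomorphic solution $B\to X$ extends meromorphically to $\widehat B$.
\end{theorem}

The difficulty is that there is no longer a flow that depends holomorphically on $\e$ and commutes with the $f_i$.
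We construct a substitute on the punctured $\e$-disc by solving a $\bar\partial$-equation, much as in the standard proof of the Malgrange--Sibuya theorem on sectorial cocycles.
In place of Levi's theorem we use the following.

\begin{fact}[Thullen-type extension, see~\cite{siu}]
\label{thullen}
Let $H$ be an irreducible hypersurface in a complex manifold.
A meromorphic function on the complement of $H$ which extends meromorphically across one point of $H$ extends meromorphically across all of $H$.
\qed
\end{fact}

\begin{proof}[Proof of Theorem~\ref{hull}]
By compactness of the circle, $\widehat B$ is the union of the hulls of the relatively compact convex subdomains of $B$.
So we may assume that $B$ is bounded and contains $0$, and that the solution is $\varphi^t(x_*)$, where $\varphi^t$ is defined and injective near a closed coordinate ball $\overline{U_1}$ about $x_*$ for all $t$ near $\overline B$.
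Let $U$ be the concentric ball of half the radius.
In what follows we shrink $U_1$ slightly a bounded number of times, always keeping it larger than $\overline U$.

Suppose $p\in\CC^m$, $n,n'\in\ZZ^m$, and both $b=p-hn$ and $b'=p-hn'$ lie in $B$.
The segment from $b$ to $b'$ lies in $B$.
Following it by a bounded number of applications of Lemma~\ref{words}, we find that the birational map $f^{n-n'}$ is regular on $\varphi^b(U_1)$ and that, uniformly,
$$T_{n'n}:=(\varphi^{b'})^{-1}\circ f^{n-n'}\circ\varphi^b=\id+O(\e).$$
These maps are holomorphic in $(\e,p,x)$, and $T_{n''n'}\circ T_{n'n}=T_{n''n}$.

\begin{claim}
\label{cousin}
Each $p_0\in\widehat B$ is the centre of a ball $Q\subseteq\widehat B$ for which there is $\delta>0$ with the following properties.
For all $0<|\e|<\delta$ and $p\in Q$, there is some $n$ with $p-hn\in B$.
Moreover, there are holomorphic maps $x_n(\e,p,x)$, defined for all such $(\e,p,n)$ and all $x$ near $\overline U$, such that $x_{n'}=T_{n'n}(x_n)$ and such that $x_n\to x$ uniformly as $\e\to0$.
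\end{claim}

\begin{proof}[Proof of Claim~\ref{cousin}]
Choose a smooth $\chi\geq0$ with compact support in $B$, such that each plane $p_0+e^{i\theta}\RR^m$ meets the interior of $\{\chi=1\}$.
Choose $Q$ so that $\operatorname{supp}\chi+(Q-p_0)$ is relatively compact in $B$.
For small $\e\neq0$, set
$$\chi_n(\e):=\chi(p_0-hn)\Big/\sum_{n'}\chi(p_0-hn').$$
The denominator is at least a constant multiple of $|h|^{-m}$.
It has $O(|h|^{-m})$ nonzero terms.
For each of them $\|n'\|=O(1/|h|)$, so its first derivatives in $\e$ and $\bar\e$ are $O(1/|\e|)$.
Writing $\bar\partial:=\partial/\partial\bar\e$, we conclude that $\sum_n|\bar\partial\chi_n|=O(1/|\e|)$.

Where $p-hn\in B$, define $\Gamma_n:=\sum_{n'}\chi_{n'}T_{n'n}$, using the coordinates on $U_1$.
This is smooth in $\e$ and holomorphic in $(p,x)$, and
$$\Gamma_n=\id+O(\e),\qquad\Gamma_n=\Gamma_{n'}\circ T_{n'n},\qquad\bar\partial\Gamma_n=\sum_{n'}\bar\partial\chi_{n'}\cdot(T_{n'n}-\id)=O(1).$$
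Because $T_{n'n}$ is holomorphic in $\e$, the map $E:=(\bar\partial\Gamma_n)\circ\Gamma_n^{-1}$ does not depend on $n$.
So $E(\e,p,x)$ is defined for all small $\e\neq0$.
It is bounded and holomorphic in $(p,x)$, and hence uniformly Lipschitz in $x$.

Let $\mathcal C$ be the Cauchy transform on $\Delta_\delta$.
It is a right inverse to $\bar\partial$, it has norm at most $2\delta$ on bounded functions, and it takes bounded sets to equicontinuous ones.
For small $\delta$, the equation
$$\xi(\e)=x+\mathcal C\big[E(\cdot,p,\xi)\big](\e)-\mathcal C\big[E(\cdot,p,\xi)\big](0)$$
can therefore be solved by contraction.
The solution is holomorphic in $(p,x)$, tends uniformly to $x$ as $\e\to0$, and satisfies $\bar\partial\xi=E(\e,p,\xi)$.
By elliptic regularity it is smooth for $\e\neq0$.
Put $x_n:=\Gamma_n^{-1}(\xi)$.
Differentiating $\xi=\Gamma_n(x_n)$ gives
$$\bar\partial\xi=E(\e,p,\xi)+(d_x\Gamma_n)\,\bar\partial x_n,$$
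so that $\bar\partial x_n=0$.
The remaining assertions follow from the displayed properties of the $\Gamma_n$.
\end{proof}

For each such $Q$, define a map to $\cX$ by
$$\Phi_Q(\e,p,x):=f^n\big(\varphi^{p-hn}(x_n),\e\big).$$
Decreasing $\delta$, the maps $x\mapsto x_n$ are injective on $U$.
So the argument of the rational map $f^n$ is an open map to $\cX$, and the composite is meromorphic.
By Claim~\ref{cousin} it is independent of $n$.
Thus $\Phi_Q$ is meromorphic on $(\Delta_\delta\setminus\{0\})\times Q\times U$.

Call $Q$ {\em good} if $\Phi_Q$ extends meromorphically across $\e=0$, with no pole along that hypersurface.
By Fact~\ref{thullen}, it is enough that $\Phi_Q$ be bounded near one point of $\e=0$.
If $Q\subseteq B$ then we may take $n=0$, and we see that $Q$ is good with $\Phi_Q(0,p,x)=\varphi^p(x)$.
Now suppose that $Q$ meets a good ball $Q'$, with maps $x_n'$.
For $p\in Q\cap Q'$, for $x$ near $x_*$ and for small $\e$, we have
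$$\Phi_Q(\e,p,x)=\Phi_{Q'}\big(\e,p,(x_n')^{-1}(x_n)\big),$$
and the last argument tends uniformly to $x$ as $\e\to0$.
Applying this near a point of $\e=0$ at which $\Phi_{Q'}$ is holomorphic, we find that $Q$ is good and that $\Phi_Q$ and $\Phi_{Q'}$ agree on $\e=0$.

As $\widehat B$ is connected, all the balls are good.
The restrictions to $\e=0$ glue to a meromorphic map on $\widehat B\times U$ which equals $\varphi^p(x)$ on $B\times U$.
Its restriction to $x=x_*$ is the desired extension.
\end{proof}

\begin{corollary}
\label{realhyperplanes}
Suppose $(X,v)$ has a birational difference deformation.
\begin{itemize}
\item[(a)]
Suppose a multivalued solution is holomorphic, with values in $X$, on the complement of an irreducible hypersurface $H$ in a domain of $\CC^m$.
Then either every branch is meromorphic near a general point of $H$, or $H$ lies in a hyperplane $\sum\xi_it_i=\mathrm{const}$ with $\xi\in\RR^m$.
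\item[(b)]
If $m=2$ and $v_2=\tau v_1$ with $\tau\in\CC\setminus\RR$, then every integral curve of $v_1$ in $X$ extends meromorphically to $\CC$.
\end{itemize}
\end{corollary}

\begin{proof}
If the conormal of $H$ is everywhere proportional to a real vector, then its direction is constant, being holomorphic.
Otherwise, at a general $p\in H$, the conormal maps each $e^{i\theta}\RR^m$ onto $\CC$.
Then $p\in\widehat B$ for any ball $B$ that is tangent to $H$ at $p$ and disjoint from $H$.
This proves~(a).
For~(b), note that the real hull of $\{t:|t_1+\tau t_2|<\rho\}$ is $\CC^2$.
\end{proof}

Hyperplanes with integer conormal do occur in~(a).
If $f(s,y)=(s+\e,y+\e/s)$, then the maps $f^{n_1},\dots,f^{n_m}$ deform the system solved by $y=\log\sum n_it_i$.
Part~(a) may be viewed as a nonlinear counterpart of the Ore--Sato theorem, by which a hypergeometric term is built from a rational function and gamma functions of integral linear forms (see~\cite{AP}).

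\begin{question}
Can ``$\xi\in\RR^m$'' be replaced by ``$\xi\in\ZZ^m$'' in Corollary~\ref{realhyperplanes}(a)?
Does Theorem~\ref{hull} hold for all difference deformations if algebraic branch points are allowed?
\end{question}

\section{Appendix: The first Painlev\'e equation}

We deduce from Theorem~\ref{backlund} the classical fact that {\em every local solution of $y''=6y^2+t$ extends meromorphically to $\CC$}; see~\cite{HL} for a direct proof.
The algebraic input is the compatibility of the discrete first Painlev\'e equation with the Volterra flow, together with its double scaling limit.
Both are well known, see for example~\cite{FIK}, but they are quickly verified.

On the field $\CC(\hbar,\alpha,\beta,x_{-1},x_0)$, let $\sigma$ be the automorphism which fixes $\hbar$ and $\beta$, takes $\alpha$ to $\alpha+\hbar$, and takes $x_n$ to $x_{n+1}$, where the $x_n$ are determined by
$$L_n:=x_n(x_{n-1}+x_n+x_{n+1}+\beta)=\alpha+n\hbar.$$
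Let $\partial$ be the derivation with $\partial\hbar=\partial\alpha=0$, $\partial\beta=-2\hbar$, and
\begin{equation}
\label{volterra}
\partial x_n=x_n(x_{n+1}-x_{n-1})
\end{equation}
for $n=-1,0$.
The value of $\partial x_1$ is determined by the equation $\partial L_0=0$.
Substituting~(\ref{volterra}) for $n=-1,0,1$ into the Leibniz expansion of $\partial L_0$ gives $x_0(L_1-L_{-1}-2\hbar)$, which is zero.
So~(\ref{volterra}) holds for $n=1$ also, and it follows that $\partial\sigma=\sigma\partial$.

Now introduce new coordinates $(\e,s_1,s_2,y,p)$ by
\begin{gather*}
\hbar=-2\e^5,\qquad\alpha=-3-2\e^4s_1,\qquad\beta=-6+2\e^4s_2,\\
x_0=1-2\e^2y,\qquad x_{-1}=1-2\e^2(y-\e p),
\end{gather*}
with $\sigma\e=\e$ and $\partial\e=0$.
Setting $Y:=s_2+(6y^2+s_1)/(1-2\e^2y)$, the equation $L_0=\alpha$ gives
$$\sigma(s_1,s_2,y,p)=(s_1+\e,\ s_2,\ y+\e p+\e^2Y,\ p+\e Y).$$
This defines a map $f_\e$ of $X=\mathbb A^4$ which, like its inverse, is regular along $\e=0$.
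We have $f_\e=\id+\e w+O(\e^2)$, where
$$w=\frac{\partial}{\partial s_1}+p\frac{\partial}{\partial y}+(6y^2+s_1+s_2)\frac{\partial}{\partial p}.$$
Let $v_\e:=\partial/(2\e)$.
Then $v_\e(s_1)=0$, $v_\e(s_2)=1$, and $v_\e(y)=(1-2\e^2y)(p+\e Y/2)$.
As $p=(y-\sigma^{-1}y)/\e$, we also have $v_\e(p)=\big(v_\e(y)-\sigma^{-1}v_\e(y)\big)/\e$.
This is regular along $\e=0$, with value $w(p)$ there.
Hence
$$v_0=\frac{\partial}{\partial s_2}+p\frac{\partial}{\partial y}+(6y^2+s_1+s_2)\frac{\partial}{\partial p},$$
and $v_0-w=\partial/\partial s_2-\partial/\partial s_1$ is complete.
By Theorem~\ref{backlund}, the integral curves of $v_0$ are meromorphic on $\CC$.
With $t=s_1+s_2$, these are exactly the solutions of $y''=6y^2+t$.

\end{document}
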